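\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\G}{\mathbf{G}}
\renewcommand{\H}{\mathbf{H}}
\renewcommand{\L}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Gl}{\mathfrak{G}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
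\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{hyps}{Hypotheses}

\title[Glauberman descent of character sheaves]{Glauberman descent of
character sheaves and Lusztig induction over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2026, Geck conjectured that for suitable primes $r$ the Glauberman
correspondence carries the characteristic function of a character sheaf over
$\F_{q^r}$ to its characteristic function over $\F_q$. He obtained a weaker
statement for $p$ and $q$ large. We prove the conjecture for every connected
reductive group and all $p$ and $q$, by restricting character sheaves to mixed
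conjugacy classes. We also remove the condition on $q$ from Lusztig's 1990
theorem comparing Lusztig induction with the induction of character sheaves.
\end{abstract}

\maketitle
\tableofcontents

Let $\G$ be a connected reductive group over $\F_q$, with Frobenius map $F$,
and let $G=\G^F$. An $F$-stable character sheaf $A$ gives a class function
$\chi_A^{(n)}$ on each of the groups $\G^{F^n}$, and so links the character
theories of these groups. Finite group theory offers another link. If the prime
$r$ does not divide $|G|$, the Glauberman correspondence \cite{Gl} matches the
$F$-stable irreducible characters of $\G^{F^r}$ with the irreducible characters
of $G$. Keeping its signs and extending it linearly, one gets a map $\Gl_r$ on
class functions. Its behaviour on Green functions was central to the proof of
Glauberman degree-divisibility \cite{HT,Ge20}. Geck has proposed that the two
links agree. Throughout, $e$ is the exponent of $G$.

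\begin{conj*}[{Geck \cite[Conj.~2.8]{Ge26}}]
There is a constant $D$, depending only on the root datum of $\G$, such that
every $F$-stable character sheaf $A$ has a normalised isomorphism $F^*A\cong A$
for which $\Gl_r(\chi_A^{(r)})=\chi_A^{(1)}$ for all primes $r>D$ with
$r\equiv1\pmod e$.
\end{conj*}

Geck proves this when $p$ and $q$ are large, the derived subgroup is simply
connected, and $r$ satisfies a stronger congruence \cite[Thm.~4.4]{Ge26}. He
also checks it for cuspidal character sheaves of $\SL_2$ and $\Sp_4$ and for the
cuspidal unipotent ones of $E_7$, in odd characteristic. We prove it in general.
Write $\gamma_r$ for the automorphism $\zeta\mapsto\zeta^r$ of a cyclotomic
field $\Q(\mu_N)$ with $r\nmid N$.

\begin{thmA}
There is a constant $D$, depending only on the root datum of $\G$, such that the
following hold for every $F$-stable character sheaf $A$.
\begin{enumerate}
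\item There is a normalised isomorphism $F^*A\cong A$ for which $\chi_A^{(1)}$
takes its values in $\Q(\mu_e)$.
\item For such an isomorphism and every prime $r>D$ not dividing $|G|$,
\[\Gl_r(\chi_A^{(r)})=\gamma_r\circ\chi_A^{(1)}.\]
\end{enumerate}
In particular, Geck's conjecture holds.
\end{thmA}

The conjecture was motivated by an older problem. Lusztig \cite{Lu90} showed
that Lusztig induction agrees with the induction of cuspidal character sheaves
when $q$ exceeds a bound depending on the root datum. Shoji \cite{Sh} removed
the bound when $Z(\G)$ is connected. For other groups, already for $\SL_n$ and
$\Sp_{2n}$, it has remained in place \cite[\S1]{Ge26}.

\begin{thmB}
Let $\L$ be an $F$-stable Levi subgroup of $\G$, let $A_0$ be an $F$-stable
cuspidal character sheaf on $\L$, and let $K$ be the induced complex on $\G$,
with the induced Frobenius structure. Then, for all $p$ and $q$,
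\[\chi_K^{(1)}=R_\L^\G(\chi_{A_0}^{(1)}).\]
\end{thmB}

On unipotent elements, Theorem B says that the two kinds of generalised Green
functions of \cite{Lu90} always coincide, up to the usual sign.

\subsubsection*{On the methods}
The two sides of Theorem A(2) are congruent modulo $r$. Geck observed that such
a congruence becomes an equality once the multiplicities
$\langle\chi_A,\rho\rangle$ have bounded denominators \cite[Prop.~4.1]{Ge26}.
Two things are missing: such a bound for all $p$ and $q$, and the statement on
fields of values.

For both we use the idea behind Roth's work on decomposition matrices \cite{Ro},
which builds on \cite{Ka,BDT}. A character sheaf is restricted to the elements
with a fixed semisimple part $s$. There it is governed by the generalised
Springer correspondence of $C_\G^\circ(s)$, and it can be compared with Kawanaka
characters. In good characteristic this bounds the denominators, as in
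\cite{Ge03} for large $p$ and $q$. In bad characteristic we use Shoji's theorem,
and we reach the two cases that it misses by restricting character sheaves of
$E_8$ to mixed classes. For the fields of values, we find an element $s$ at
which the restriction singles out one constituent of an induced complex.

Theorem B needs only the congruence and a recent theorem of Cotner \cite{Co},
which is a preprint. Theorem A does not depend on \cite{Co}.

\subsection*{Notation}

\subsubsection*{On finite groups}
We write $\Zb$ for the ring of algebraic integers and $\Qab$ for the maximal
cyclotomic field. Automorphisms of $\Qab$ commute with complex conjugation.
Hence they send a $\Qab$-valued class function of norm $1$ to one of norm $1$.

Let $r$ be a prime not dividing $|G|$. Then $r$ does not divide $|\G^{F^r}|$
either. To an $F$-stable $\rho\in\irr(\G^{F^r})$, Glauberman attaches
$\rho^*\in\irr(G)$ and a sign $\varepsilon_\rho$. The map $\Gl_r$ is the linear
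map on $F$-invariant class functions which sends such a $\rho$ to
$\varepsilon_\rho\rho^*$ and kills the sums over the $F$-orbits of length $r$ in
$\irr(\G^{F^r})$. It does not increase norms and commutes with Galois
automorphisms. For every $F$-invariant virtual character $f$ we have
\begin{equation}\label{eq:gl}
f|_G-\Gl_r(f)\in r\,\Z\irr(G).
\end{equation}
See \cite[\S2.1, Lem.~2.2]{Ge26} for these facts.

\subsubsection*{On reductive groups and character sheaves}
Let $p$ be the characteristic of $\F_q$ and $W$ the Weyl group of $\G$. We write
$\H_\uni$ for the unipotent variety of $\H$, and $A_\H(g)$ for the component
group of $C_\H(g)$. We fix an isomorphism $\overline{\Q}_l\cong\mathbb C$.

The character sheaves are partitioned into series $\hat\G_\Ll$, indexed by the
$W$-orbits of Kummer local systems $\Ll$ on a maximal torus. Each character
sheaf $A$ is a summand of a complex $\ind_\L^\G A_0$, where
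$A_0=\IC(\overline\Sigma,\Ee)[\dim\Sigma]$ is cuspidal on a Levi subgroup $\L$.
In all characteristics, the cuspidal character sheaves are clean and are exactly
those given by the cuspidal pairs $(\Sigma,\Ee)$ of \cite{Lu84b}; see
\cite{Lu85,Lu12}.

We have $A=\IC(\overline Y,\Vv)[\dim Y]$ for an irreducible local system $\Vv$
with finite monodromy. An isomorphism $\varphi\colon F^*A\to A$ is
\textbf{normalised} if, for all $n$ and all $y\in Y^{F^n}$, its $n$th iterate
acts on $\Vv_y$ with eigenvalues $q^{n(\dim\G-\dim Y)/2}$ times roots of unity.
This determines $\varphi$ up to a root of unity. The $n$th iterate defines the
characteristic function $\chi_A^{(n)}$ on $\G^{F^n}$, and we put
$\chi_A=\chi_A^{(1)}$. We always use normalised isomorphisms. The $\chi_A$ then
form an orthonormal basis of the class functions on $G$ and have cyclotomic
values \cite[\S25]{Lu85}. The Frobenius eigenvalues on all stalks are algebraic
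integers \cite[Thm.~A.4]{Ge26}.

A \textbf{unipotent pair} $\iota=(C,\Ee)$ of $\H$ is a unipotent class with an
irreducible equivariant local system. If $\iota$ is $F$-stable, let $Y_\iota$ be
the characteristic function of $\Ee$ for a Frobenius structure of finite order,
extended by zero to $\H^F$. If $\iota$ is also cuspidal, we put
\[X_\iota=q^{(\dim C_\H(u)-\dim Z^\circ(\H))/2}\,Y_\iota\qquad(u\in C).\]

\section{Congruences and Lusztig induction}

\subsection{The basic congruence}

The following lemma isolates the first half of the proof of
\cite[Prop.~4.1]{Ge26}. We point out that it needs no bound on denominators.

\begin{lem}\label{lem:cong}
Let $K$ be a $\G$-equivariant complex with a Frobenius structure whose
eigenvalues on all stalks are algebraic integers. Suppose that $\chi_K$ takes
its values in $\Q(\mu_N)$. Let $r$ be an odd prime not dividing $N|G|$, and put
$\Oo=\Zb\otimes\Z_{(r)}$. Then
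\[\Gl_r(\chi_K^{(r)})-\gamma_r\circ\chi_K\in r\,\Oo\irr(G).\]
\end{lem}

\begin{proof}
The function $\chi_K^{(r)}$ is $F$-invariant and takes values in $\Zb$. Since
$|\G^{F^r}|$ is a unit in $\Oo$, it is an $\Oo$-linear combination of
$F$-invariant characters. By \eqref{eq:gl}, we have
$\Gl_r(\chi_K^{(r)})(g)\equiv\chi_K^{(r)}(g)$ modulo $r\Oo$ for $g\in G$.

Write $\chi_K(g)=\sum\pm\alpha_i$, where the $\alpha_i$ are the eigenvalues on
the stalks at $g$. As $\chi_K(g)\in\Z[\mu_N]$, we get
\[\chi_K^{(r)}(g)=\sum\pm\alpha_i^r\equiv\chi_K(g)^r\equiv\gamma_r(\chi_K(g))
\pmod{r\Zb}.\]
So the difference in the statement takes values in $r\Oo$. This suffices, since
$|G|$ is a unit in $\Oo$.
\end{proof}

\subsection{Lusztig induction for small $q$}

We need two known results.

\begin{thm}[{Lusztig \cite[Thm.~1.14, Prop.~9.2]{Lu90}, \cite{Lu12}}]
\label{thm:large}
The formula of Theorem B holds if $q\geq q_0$, where $q_0$ depends only on the
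root datum of $\G$.
\end{thm}

\begin{thm}[{Cotner \cite[Thm.~1.2]{Co}, in the form \cite[Lem.~3.2]{Ge26}}]
\label{thm:cotner}
Let $r\nmid|G|$ be a prime which is large enough with respect to the root datum.
Let $\L$ be an $F$-stable Levi subgroup and $f$ an $F$-invariant class function
on $\L^{F^r}$. Then $R_\L^\G(f)$, computed for $F^r$, is $F$-invariant, and
$\Gl_r(R_\L^\G f)=R_\L^\G(\Gl_rf)$.
\end{thm}

\begin{proof}[Proof of Theorem B]
Rescaling the Frobenius structure of $A_0$ multiplies both sides by the same
scalar, so we take it normalised. The complex $K$ is a direct sum of character
sheaves. A suitable iterate of its Frobenius structure is a direct sum of
normalised isomorphisms \cite[\S10.4, \S25.1]{Lu85}. Hence its eigenvalues on
stalks are algebraic integers, and $\chi_K$ has cyclotomic values.

Choose $N$ such that $\chi_K$ and $\chi_{A_0}$ take values in $\Q(\mu_N)$. Let
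$r\equiv1\pmod{N|G|}$ be a large prime, so that $\gamma_r=1$ and $q^r\geq q_0$.
The map $R_\L^\G$ sends $r\Oo\irr(\L^F)$ into $r\Oo\irr(G)$. By Lemma
\ref{lem:cong} and Theorems \ref{thm:large} and \ref{thm:cotner}, we have,
modulo $r\Oo\irr(G)$,
\[\chi_K\equiv\Gl_r(\chi_K^{(r)})=\Gl_r\bigl(R_\L^\G\chi_{A_0}^{(r)}\bigr)
=R_\L^\G\bigl(\Gl_r\chi_{A_0}^{(r)}\bigr)\equiv R_\L^\G\chi_{A_0}.\]
The values of $\chi_K-R_\L^\G\chi_{A_0}$ are algebraic numbers which do not
depend on $r$. They are divisible by infinitely many primes, so they vanish.
\end{proof}

\section{Kawanaka characters and denominators}

\begin{dfn}
A class function $f$ on a finite group $X$ has \textbf{bounded denominators} if
$Mf\in\Zb\irr(X)$ for an integer $M\geq 1$ bounded in terms of the root datum of
$\G$ alone.
\end{dfn}

Only finitely many root data occur among the auxiliary groups below. The
property passes to restrictions to subgroups.

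\subsection{Cuspidal unipotent pairs in good characteristic}

The next statement is the cuspidal case of Lusztig's formula for the generalised
Gelfand--Graev characters (GGGCs). It is simple because a cuspidal pair is alone
in its generalised Springer series.

\begin{thm}[{\cite[\S7.5]{Lu92}, \cite[Thm.~11.13, Lem.~11.16]{Ta}}]
\label{thm:ggg}
Let $\H$ be simple and simply connected, and let $p$ be very good for $\H$. Let
$\iota=(C,\Ee)$ be an $F$-stable cuspidal unipotent pair, and let
$u_1,\dots,u_d$ represent the $\H^F$-classes in $C^F$. For a suitable numbering
$\Gamma_1,\dots,\Gamma_d$ of the GGGCs attached to these classes, and a root of
unity $\zeta$, we have
\[X_\iota=\zeta\sum_{i=1}^d\frac{Y_\iota(u_i)}{|A_\H(u_i)^F|}\,\Gamma_i.\]
\end{thm}

The group $\SL_n$ has a cuspidal unipotent pair only if $p\nmid n$
\cite[\S10.3]{Lu84b}. So the theorem applies to every cuspidal unipotent pair of
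a simple simply connected group in good characteristic. It shows that $X_\iota$
then has bounded denominators.

\subsection{Cuspidal unipotent pairs in bad characteristic}

\begin{lem}\label{lem:shoji}
Assume that $Z(\G)$ is connected. Then $\chi_A$ is a root of unity times an
almost character. In particular, it has bounded denominators.
\end{lem}

\begin{proof}
By Shoji's theorem \cite{Sh}, we have $\chi_A=\xi R$, where $R$ is an almost
character and $|\xi|=1$. After multiplying $R$ by a root of unity, we may assume
that its coefficients in the basis $\irr(G)$ are, up to sign, products of
entries of the Fourier matrices of the symmetric groups $S_2,\dots,S_5$
\cite[Ch.~4]{Lu84a}. These entries are real, and the denominators are bounded.

Thus $R(g^{-1})=\overline{R(g)}$, and so
$\chi_A(g^{-1})=\xi^2\,\overline{\chi_A(g)}$. The functions
$g\mapsto\chi_A(g^{-1})$ and $\overline{\chi_A}$ are normalised characteristic
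functions. They belong to the pull-back of $A$ under inversion and to the dual
of $A$ \cite[\S25]{Lu85}. As they are proportional, these two character sheaves
are isomorphic, and $\xi^2$ is a root of unity.
\end{proof}

Complex conjugation is used in a similar way to restrict such scalars in
\cite{Ge19}.

\begin{lem}\label{lem:sylow}
Let $\H$ be semisimple and $\iota$ an $F$-stable cuspidal unipotent pair. If the
restriction of $X_\iota$ to a Sylow $p$-subgroup of $\H^F$ has bounded
denominators, then so has $X_\iota$.
\end{lem}

\begin{proof}
Let $M$ clear the denominators of the restriction. On a nilpotent subgroup
$E=E_p\times E_{p'}$ of $\H^F$, the function $X_\iota$ is the product of
$X_\iota|_{E_p}$ and the indicator function of $1\in E_{p'}$. By Brauer's
characterisation of characters, $M|\H^F|_{p'}X_\iota\in\Zb\irr(\H^F)$.

For $u$ in the support, $C_\H^\circ(u)$ is unipotent \cite[Prop.~2.8]{Lu84b}. So
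$|C_\H(u)^F|$ divides $|A_\H(u)|$ times a power of $q$. Hence
$q^k|A_\H(u)|X_\iota\in\Zb\irr(\H^F)$ for some $k$. Since $q^k$ and
$|\H^F|_{p'}$ are coprime, $M|A_\H(u)|$ clears the denominators of $X_\iota$.
\end{proof}

\begin{prop}\label{prop:unip}
Let $\H$ be connected reductive, in any characteristic, and let $\iota$ be an
$F$-stable cuspidal unipotent pair. Then $|Z^\circ(\H)^F|\,X_\iota$ has bounded
denominators.
\end{prop}

\begin{proof}
Let $j\colon\H_{sc}\to\H$ be the simply connected cover of the derived subgroup.
It is bijective on unipotent elements, and
$|\H^F|=|Z^\circ(\H)^F||\H_{sc}^F|$. Thus, for $\rho\in\irr(\H^F)$,
\[|Z^\circ(\H)^F|\,\langle X_\iota,\rho\rangle
=\langle X_{j^*\iota},\rho\circ j\rangle.\]
The group $\H_{sc}^F$ is a product over the $F$-orbits of simple factors, and
$X_{j^*\iota}$ factors accordingly. So we may assume that $\H$ is simple and
simply connected. By Theorem \ref{thm:ggg}, we may also assume that $p$ is bad.

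If $Z(\H)$ acts trivially on $\iota$, then $\iota$ comes from the adjoint group.
There $X_\iota$ is, up to sign, the function of a cuspidal character sheaf, and
Lemmas \ref{lem:shoji} and \ref{lem:sylow} conclude. Otherwise $Z(\H)\neq1$.
Since $p$ is bad, either $\H$ has type $E_6$ and $p=2$, or $\H$ has type $E_7$
and $p=3$. Put $m=|Z(\H)|$, which is $3$ or $2$ respectively. As $F$ fixes the
non-trivial central character of $\iota$, it acts trivially on $Z(\H)$.

Let $\mathbf E$ be the group of type $E_8$ over $\F_q$. It has an $F$-stable
class of elements of order $m$ with centraliser $(\H\times\SL_m)/\mu_m$. Let $t$
be a rational element of this class. Then $F$ acts trivially on the centre
$\langle t\rangle$ of $C_{\mathbf E}(t)$. In type $E_6$ this condition
determines the rational form, so the two $\F_q$-structures on $\H$ agree.

The group $\SL_m$ has exactly one cuspidal unipotent pair for each non-trivial
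central character. Choose the pair $\iota'$ for which $\iota\boxtimes\iota'$
descends to $C_{\mathbf E}(t)$. It is $F$-stable. By \cite[\S2.10]{Lu84b}, there
is an $F$-stable cuspidal character sheaf $A$ on $\mathbf E$, supported on a
mixed class with semisimple part $t$, such that up to a root of unity
\[\chi_A(tvv')=X_\iota(v)X_{\iota'}(v')
\qquad(v\in\H^F_\uni,\ v'\in(\SL_m)^F_\uni).\]

Lemma \ref{lem:shoji} applies to $\mathbf E$. Let $U$ be a Sylow $p$-subgroup of
$(\H\times\SL_m)^F$. Restricting $\chi_A$ to $\langle t\rangle\times U$, we see
that $X_\iota\boxtimes X_{\iota'}$ has bounded denominators on $U$. By Lemma
\ref{lem:sylow}, the same holds on $(\H\times\SL_m)^F$. Finally, $X_{\iota'}$
has norm $1$, and it has bounded denominators by Theorem \ref{thm:ggg}. Taking
the inner product with $X_{\iota'}$ in the second variable proves the claim.
\end{proof}

\subsection{From unipotent classes to mixed classes}

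\begin{prop}\label{prop:cusp}
Let $\L$ be an $F$-stable Levi subgroup and $A_0$ an $F$-stable cuspidal
character sheaf on $\L$. Then $\chi_{A_0}$ has bounded denominators.
\end{prop}

\begin{proof}
Put $f=\chi_{A_0}$ and $\bZ=Z^\circ(\L)$. There is a linear character $\theta$
of $\bZ^F$ with $f(zx)=\theta(z)f(x)$ for $z\in\bZ^F$ and $x\in\L^F$.

Let $s$ be the semisimple part of an element of $\Sigma^F$, and put
$\H=C_\L^\circ(s)$. Then $Z^\circ(\H)=\bZ$. The pull-back of $\Ee$ under
$v\mapsto sv$ is a direct sum of cuspidal unipotent pairs of $\H$
\cite[Prop.~7.11]{Lu85}. For $su\in\Sigma$ we have
$\dim\L-\dim\Sigma=\dim C_\H(u)-\dim\bZ$, so the normalisations match. By
cleanness, the function $f_s\colon v\mapsto f(sv)$ on $\H^F_\uni$ is therefore a
$\Zb$-linear combination of functions $X_\iota$.

Let $\rho\in\irr(\L^F)$. We sort the elements of $\Sigma^F$ by the coset
$s\bZ^F$ of their semisimple part, and let $s$ run over representatives of the
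$\L^F$-orbits of these cosets. This gives
\[\langle f,\rho\rangle=\sum_s\frac1{n_s}\sum_{\pi}
\langle\rho|_{\H^F},\pi\rangle\;\overline{\omega_\pi(s)}\;
|\bZ^F|\,\langle f_s,\pi\rangle.\]
Here $\pi$ runs over the irreducible characters of $\H^F$ lying over $\theta$,
and $\omega_\pi$ is the central character of $\pi$. The integer $n_s$ is the
index of $\H^F$ in the stabiliser of $s\bZ^F$ in $\L^F$. It divides the order of
$A_{\L/\bZ}(s\bZ)$, hence it divides $|W|$. Proposition \ref{prop:unip} now
gives the result.
\end{proof}

\begin{rmk}
In good characteristic, this argument and Theorem \ref{thm:ggg} write
$\chi_{A_0}$ as a Fourier transform of Kawanaka characters. These are induced
from the groups $\langle s\rangle\bZ^F\times V$, where $V$ is the unipotent
subgroup defining a GGGC of $\H^F$.
\end{rmk}

\begin{thm}\label{thm:denom}
There is an integer $M\geq1$, depending only on the root datum of $\G$, such
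that $M\chi_A\in\Zb\irr(G)$ for all $p$, $q$, $F$ and all $F$-stable character
sheaves $A$.
\end{thm}

\begin{proof}
If $q<q_0$, then $|G|$ is bounded and $|G|\chi_A\in\Zb\irr(G)$. So assume that
$q\geq q_0$. By \cite[(10.4.5), (10.6.1), \S25.6]{Lu85}, we have
\[\chi_A=\frac1{|\Ww|}\sum_{w\in\Ww}c_w\,\chi_{K_w}.\]
Here $\Ww$ is a subquotient of $W$ and $c_w$ is a sum of roots of unity. The
complex $K_w$ is induced from a normalised $F$-stable cuspidal character sheaf
$A_w$ on an $F$-stable Levi subgroup $\L_w$. By Theorem \ref{thm:large}, we have
$\chi_{K_w}=R_{\L_w}^\G\chi_{A_w}$. Lusztig induction preserves virtual
characters, so Proposition \ref{prop:cusp} concludes.
\end{proof}

\section{Restriction to mixed classes and fields of values}

This section proves Theorem A(1).

\subsection{The exponent of $G$}

\begin{lem}\label{lem:e}
\begin{enumerate}
\item We have $4\mid e$, unless $\G$ is a torus, or $p=2$ and all simple factors
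of $\G$ have type $A_1$.
\item If $p$ is odd and $\G$ has a simple factor not of type $A$, then
$8\mid e$.
\item The exponent of $W$ divides $e$.
\item If $A\in\hat\G_\Ll$ is $F$-stable, then $\Ll^{\otimes e}$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sum of the positive coroots spans a split subtorus of rank one in a
maximally split torus. Its twist by the longest element $w_0$ is anisotropic. So
$q-1$ and $q+1$ divide $e$, which settles the case of odd $p$. If $p=2$ and some
factor has rank at least $2$, a regular unipotent element of $G$ has order
divisible by $4$.

(2) The fixed points of the diagram automorphism induced by $F$ contain an
$F$-stable split simple subgroup of type $A_2$ or $B_2$. Such a group has a
split Levi subgroup $\mathrm{GL}_2$. So $q^2-1$ divides $e$.

(3) Each group $C_W(wF)$ is a subquotient of $G$. Consider one $F$-orbit of
simple factors, and let $W_1$ be the Weyl group of one of them. Taking $w=1$, or
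$w$ equal to the longest element of $W_1$, we obtain $W_1$ itself, except in
types ${}^2D_{2k}$ and ${}^3D_4$. In the first case we obtain $W(B_{2k-1})$,
whose exponent is a multiple of that of $W(D_{2k})$. In the second case we
obtain $W(G_2)$, of exponent $6$. By (1), the exponent $12$ of $W(D_4)$ then
divides $e$.

(4) The $W$-orbit of $\Ll$ is $F$-stable, so $\Ll$ is fixed by some $wF$. It
then corresponds to a character, of the same order, of a maximal torus of $G$.
\end{proof}

We also use a fact read off from the known component groups; see
\cite[\S\S10--15]{Lu84b} and \cite{LS}.
\begin{equation}\label{eq:comp}
\text{For }u\in\H_\uni,\text{ the exponent of }A_\H(u)\text{ divides that of
the Weyl group of }\H.
\end{equation}
It suffices to check this for $\H$ simple and simply connected. The exponent
divides $n$ in type $A_{n-1}$, and $4$ in types $B$, $C$, $D$. It divides $6$ in
type $G_2$, $12$ in types $F_4$, $E_6$, $E_7$, and $60$ in type $E_8$. In the
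exceptional types the exponent of the Weyl group is $6$, $24$, $360$, $2520$ and
$2520$ respectively.

Let $A=\IC(\overline Y,\Vv)[\dim Y]$, where $\Vv$ has finite monodromy, and let
$\gamma\in\Gal(\Qab/\Q)$. We write $\Vv^\gamma$ for the local system with the
conjugate monodromy character, and $A^\gamma$ for its intersection complex.
Gabber showed that intermediate extension preserves compatible systems of pure
sheaves \cite[Thm.~3]{Fu}. Hence:
\begin{equation}\label{eq:gabber}
\gamma\circ\chi_A\text{ is a normalised characteristic function of }A^\gamma.
\end{equation}

\begin{hyps}
In the next two subsections, $\gamma$ fixes $\Q(\mu_e)$ pointwise. The
statements there are geometric. Of the integer $e$ they use only properties (2)
and (3) of Lemma \ref{lem:e}.
\end{hyps}

\subsection{Cuspidal character sheaves}

\begin{lem}\label{lem:simple}
Let $\bS$ be a simple factor of the simply connected cover of the derived
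subgroup of a Levi subgroup of $\G$. Let $A$ be a cuspidal character sheaf on
$\bS$, and let $B$ be the group of those $z\in Z(\bS)$ whose translation fixes
$A$ up to isomorphism. Then $A$ is the pull-back of a cuspidal character sheaf
$\bar A$ on $\bS/B$. We have $\bar A^\gamma\cong\bar A$, and the Kummer local
system of the series of $\bar A$ has order dividing $e$.
\end{lem}

\begin{proof}
Let $A$ be given by the local system $\Ee$ on the class of $g=su$. The group
$\H=C_\bS(s)$ is connected and semisimple. The element $g$ acts on the stalk
$\Ee_g$ by a scalar. Translation by $z$ multiplies this scalar by the value at
$z^{\pm1}$ of the central character of $\Ee$. So the central character is
trivial on $B$.

For $z\in B$, the elements $zs$ and $s$ are conjugate. By the classification of
isolated elements \cite{Bo}, if $B\neq1$ then one of the following holds.
\begin{enumerate}[(i)]
\item $\bS$ has type $B$, $C$ or $D$, $p$ is odd, and $B$ has exponent $2$.
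Moreover $B$ is cyclic, unless $\bS=\mathrm{Spin}_{4a}$ and $s$ maps to an
involution of $\SO_{4a}$ with two eigenspaces of dimension $2a$.
\item $\bS$ has type $E_6$, $|B|=3$, and $\H$ has type $3A_2$.
\item $\bS$ has type $E_7$, $|B|=2$, and $\H$ is $\SL_8/\mu_2$ or has type
$2A_3+A_1$.
\end{enumerate}

If $B$ is cyclic, then $A$ descends to $\bS/B$. Otherwise $B=Z(\bS)$, so the
cuspidal unipotent pair on $\H$ defined by $\Ee$ comes from
$\SO_{2a}\times\SO_{2a}$. The group $\SO_{2a}$ has at most one cuspidal
unipotent pair \cite[\S13]{Lu84b}. So we may write $u=(u_1,u_1)$, with the same
linear character of $A_{\SO_{2a}}(u_1)$ in both factors. Extend this character
to a character $\epsilon$ of the abelian group $A_{\mathrm O_{2a}}(u_1)$. Then
$\epsilon\boxtimes\epsilon$ extends to a linear character of
$A_{\mathrm O_{2a}}(u_1)\wr S_2$, which is trivial on $(-1,-1)$. The centraliser
in $\mathrm{PSO}_{4a}$ of the image of $g$ lies in
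$(C_{\mathrm O_{2a}}(u_1)\wr S_2)/\{\pm1\}$. So this character defines the
required descent.

The monodromy of $\bar A$ factors through an extension of $B$ by $A_\H(u)$. If
$B=1$, its exponent divides $e$ by \eqref{eq:comp}. In the cases (i), (ii),
(iii), the exponent divides $8$, $9$, $8$ respectively. It therefore divides $e$
by Lemma \ref{lem:e}. Hence $\bar A^\gamma\cong\bar A$.

Since $A$ is cuspidal, the stabiliser of its Kummer local system lies in no
proper parabolic subgroup of the Weyl group \cite[\S17.12]{Lu85}. So this local
system corresponds to a quasi-isolated element of the adjoint dual group. By
\cite{Bo}, its order divides $n$ in type $A_{n-1}$, and $4$ in types $B$, $C$,
$D$. It divides $6$ in types $G_2$ and $E_6$, $12$ in types $F_4$ and $E_7$, and
$60$ in type $E_8$. Passing to $\bS/B$ multiplies the order by a divisor of the
exponent of $B$. In each case the result divides $e$, by Lemma \ref{lem:e}.
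\end{proof}

\begin{lem}\label{lem:levi}
Assume that $\G_\der$ is simply connected. Let $\L$ be a Levi subgroup, and let
$A_0\in\hat\L_\Ll$ be cuspidal, with $\Ll^{\otimes e}$ trivial. Then
$A_0^\gamma\cong A_0$. Moreover, if $s$ is the semisimple part of an element of
$\Sigma$, the pull-back of $\Ee$ to $C_\L(s)_\uni$ under $v\mapsto sv$ is
multiplicity-free.
\end{lem}

\begin{proof}
We ignore shifts. Put $\bZ=Z^\circ(\L)$ and $\Delta=\L_\der\cap\bZ$, and write
$\L_\der=\prod\bS_i$ with simply connected simple factors. Choose a simple
summand of the pull-back of $A_0$ to $\L_\der\times\bZ$. It has the form
$A'\boxtimes\mathcal N$, where $A'=\boxtimes A_i$ is cuspidal and $\mathcal N$
is a Kummer local system. Let $B_i$ and $\bar A_i$ be given by Lemma
\ref{lem:simple}. The stabiliser of $A'\boxtimes\mathcal N$ in the covering
group $\Delta$ is $B=\Delta\cap\prod B_i$.

Put $\L'=(\L_\der\times\bZ)/B$, and let $A''$ be the pull-back of
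$\boxtimes\bar A_i$ to $\L'$. The descents of $A'\boxtimes\mathcal N$ to $\L'$
have the form $A''\otimes\eta$, where $\eta$ comes from a Kummer local system on
$\bZ/B$. The covering group $\Delta/B$ of $\L'\to\L$ acts freely on the orbit of
such a sheaf. By Clifford theory, $A_0$ is the direct image of $A''\otimes\eta$
for some $\eta$.

Pull-backs, and tensor products with $\eta$, act on series in the natural way
\cite[\S\S17.9, 17.16]{Lu85}. The series of $A_0$ and of $A''$ both have order
dividing $e$. Hence $\eta^{\otimes e}$ is trivial. So $\gamma$ fixes $A''$ and
$\eta$, and therefore $A_0$.

For the second claim, we may multiply $s$ by an element of $\bZ$ and assume that
$s\in\L_\der$. The restriction of $A_0$ to $\L_\der$ is the sum of the
translates of $A'$ under $\Delta/B$, and these are pairwise non-isomorphic.
Centralisers of semisimple elements of $\L_\der$ are connected. So each
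translate gives at $s$ either zero or a single unipotent pair, and this pair
determines the translate.
\end{proof}

\subsection{Restriction of an induced complex}

Let $K=\ind_\L^\G A_0$ with $A_0$ cuspidal, and put $\bZ=Z^\circ(\L)$. Let
$s\in\G$ be semisimple, and put $\H=C_\G^\circ(s)$. We use Lusztig's formula
\cite[\S8]{Lu85}, \cite[Prop.~8.2.3]{MS}, whose principal series case is the
starting point of \cite[\S4]{Ro}. Up to a shift,
\begin{equation}\label{eq:res}
(s^*K)|_{\H_\uni}\cong\bigoplus_x\bigl(\ind_{\L_x}^\H\Ee_x\bigr)|_{\H_\uni}.
\end{equation}
Here $x$ runs over the double cosets $\H x\L$ for which $x^{-1}sx$ is the
semisimple part of an element of $\Sigma$. The group $\L_x=\H\cap x\L x^{-1}$ is
a Levi subgroup of $\H$ with connected centre $x\bZ x^{-1}$. The local system
$\Ee_x$ is the pull-back of $\Ee$ under $v\mapsto x^{-1}svx$, and it is a sum of
cuspidal unipotent pairs of $\L_x$.

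By \cite[Thms.~6.5, 9.2]{Lu84b}, the right-hand side of \eqref{eq:res} is
semisimple perverse, up to a shift. Each cuspidal unipotent pair $\iota$ of
$\L_x$ is fixed by $N_\H(\L_x)$. It contributes the intersection complexes of
the pairs $\kappa(\iota,E)$ in its series, each $\dim E$ times, where
$E\in\irr(N_\H(\L_x)/\L_x)$. Different $\H$-classes of cuspidal data give
disjoint series.

We now choose $s$ well. The element below plays the part of a special vertex for
the relative affine Weyl groups of \cite{Lu95}.

\begin{lem}\label{lem:special}
There is a semisimple part $s$ of an element of $\Sigma$ such that
$N_\G(\L)=N_\H(\L_1)\L$, where $\H=C_\G^\circ(s)$ and $\L_1=\H\cap\L$.
\end{lem}

\begin{proof}
Start with any semisimple part $s'$ of an element of $\Sigma$, and a maximal
torus of $\L$ containing it. Choose simple roots for which $\L$ is standard. Let
$\beta_1,\dots,\beta_k$ be those which are not roots of $\L$. The map
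$(\beta_1,\dots,\beta_k)\colon\bZ\to\mathbb G_m^k$ is surjective. So there is
$s\in s'\bZ$ with $\beta_i(s)=1$ for all $i$.

Let $\mathbf M_i$ be the standard Levi subgroup obtained by adding $\beta_i$ to
$\L$. Then $\H\cap\mathbf M_i$ is a Levi subgroup of $\H$ which contains the
root subgroup of $\beta_i$. Since $Z^\circ(\L_1)=\bZ$, the group $\L_1$ is a
maximal proper Levi subgroup of it. As $\L_1$ carries a cuspidal unipotent pair,
some $n_i\in(\H\cap\mathbf M_i)\setminus\L_1$ normalises $\L_1$
\cite[Thm.~9.2]{Lu84b}. This element normalises $\bZ$, and hence $\L$.

Consider the real cocharacter space of $\bZ$. Its chambers correspond to the
parabolic subgroups with Levi subgroup $\L$, and $N_\G(\L)/\L$ permutes them
freely. The $n_i$ act as the reflections in all the walls of the standard
chamber. So they generate a group which is transitive on the chambers. This
group must be $N_\G(\L)/\L$.
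\end{proof}

\begin{prop}\label{prop:stable}
If $A\in\hat\G_\Ll$ and $\Ll^{\otimes e}$ is trivial, then $A^\gamma\cong A$.
\end{prop}

\begin{proof}
There is a surjection onto $\G$, with a central torus as kernel, from a group
with simply connected derived subgroup. Pulling back along it changes neither
the monodromy of $A$ nor the order of $\Ll$. So we may assume that $\G_\der$ is
simply connected.

Let $A$ be a summand of $K=\ind_\L^\G A_0$, with $A_0$ cuspidal. The series of
$A_0$ is given by a $W$-conjugate of $\Ll$. By Lemma \ref{lem:levi}, we have
$A_0^\gamma\cong A_0$. So $\gamma$ permutes the constituents of $K$.

Take $s$ as in Lemma \ref{lem:special}. Let $\iota$ be a cuspidal pair occurring
in $\Ee_1$, and put $\kappa=\kappa(\iota,1)$. If a double coset $\H x\L$
contributes $\kappa$ to \eqref{eq:res}, we may assume that $\L_x=\L_1$. Then $x$
normalises $\bZ$, so $x\in N_\G(\L)\subseteq\H\L$. Only the trivial double coset
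contributes. By Lemma \ref{lem:levi}, $\iota$ occurs once in $\Ee_1$. So
$\kappa$ occurs exactly once in \eqref{eq:res}. Hence exactly one constituent
$A_1$ of $K$ has $\kappa$ in its restriction, and $A_1$ has multiplicity one in
$K$.

We claim that $A_1^\gamma\cong A_1$. Choose a Frobenius map which fixes $s$, all
constituents of $K$ and all unipotent pairs of $\H$. For each constituent $A'$,
expand $v\mapsto\chi_{A'}(sv)$ in the basis given by the intersection complexes
of the unipotent pairs of $\H$. The coefficient of $\kappa$ is non-zero exactly
for $A'=A_1$. By \eqref{eq:comp}, $\gamma$ fixes every unipotent pair of $\H$.
By Gabber's theorem, it therefore multiplies each basis element by a scalar. The
claim now follows from \eqref{eq:gabber}.

Recall from \cite[\S3]{Lu84b} that $K$ is the intersection complex of
$\pi_*\tilde\Ee$. Here $\pi\colon\tilde Y\to Y$ is a connected Galois covering
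whose group is a subgroup of $N_\G(\L)/\L$, and $\tilde\Ee$ is the irreducible
local system defined by $\Ee$. Let $\Ww$ be the stabiliser of $\tilde\Ee$.

Since $A_1$ has multiplicity one, it corresponds under Clifford theory to an
extension $\hat\Ee$ of $\tilde\Ee$ to $\tilde Y/\Ww$. As $\gamma$ fixes $A_1$
and $\tilde\Ee$, it fixes $\hat\Ee$. Every constituent of $K$ comes from
$\hat\Ee\otimes E$ for some $E\in\irr(\Ww)$. The group $\Ww$ is a subquotient of
$W$, so $\gamma$ fixes $E$ by Lemma \ref{lem:e}(3). Thus $\gamma$ fixes every
constituent of $K$.
\end{proof}

\subsection{The choice of normalisation}

\begin{prop}\label{prop:field}
For every $F$-stable character sheaf $A$, there is a root of unity $c$ such that
$c\chi_A$ takes its values in $\Q(\mu_e)$.
\end{prop}

\begin{proof}
Suppose first that $4\nmid e$. By Lemma \ref{lem:e}(1), the centre of $\G$ is
connected and all families are singletons. By Lemma \ref{lem:shoji}, $\chi_A$ is
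a root of unity times an irreducible character, and we are done.

Now let $4\mid e$, and put $\Gamma=\Gal(\Qab/\Q(\mu_e))$. By Lemma
\ref{lem:e}(4), Proposition \ref{prop:stable} and \eqref{eq:gabber}, we have
\[\gamma\circ\chi_A=\epsilon(\gamma)\chi_A\qquad(\gamma\in\Gamma)\]
for a continuous cocycle $\epsilon$ with values in the roots of unity. We must
show that $\epsilon$ is a coboundary. Write $\epsilon=\prod_\ell\epsilon_\ell$,
where $\epsilon_\ell$ takes values in $\mu_{\ell^\infty}$. Write also
$\Gamma=\prod_\ell\Gamma_\ell$ with $\Gamma_\ell\subseteq\Z_\ell^\times$.

Let $t\neq\ell$ be a prime. The restriction of $\epsilon_\ell$ to $\Gamma_t$ is
a homomorphism, and we claim that it is trivial. If $t\mid e$, this holds
because $\Gamma_t$ is a pro-$t$ group. Suppose that $t\nmid e$, and let
$\mathfrak t$ be a prime of $\Qab$ above $t$. Since
$\sum_g\chi_A(g)\overline{\chi_A(g)}=|G|$ is prime to $t$, some value of
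$\chi_A$ is a unit at $\mathfrak t$. The group $\Gamma_t$ is the inertia group
of $\mathfrak t$. So $\epsilon(\gamma)\equiv1\pmod{\mathfrak t}$ for
$\gamma\in\Gamma_t$. Thus $\epsilon(\gamma)$ has order a power of $t$, which
proves the claim.

So $\epsilon_\ell$ is inflated from $\Gamma_\ell$. This group is procyclic,
because $4\mid e$. If $\tau$ is a generator, then $\tau-1$ is surjective on
$\mu_{\ell^\infty}$. Hence each $\epsilon_\ell$ is a coboundary. All but
finitely many of them are trivial, so $\epsilon$ is a coboundary.
\end{proof}

\section{Glauberman descent of characteristic functions}

It remains to turn the congruence into an equality. This last step is the
argument of \cite[Prop.~4.1]{Ge26}.

\begin{proof}[Proof of Theorem A]
Part (1) is Proposition \ref{prop:field}. For part (2), let $M$ be as in Theorem
\ref{thm:denom}, and put $D=2M$. Let $r>D$ be a prime not dividing $|G|$. For
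$\psi\in\irr(G)$, put
\[b_\psi=\bigl\langle\Gl_r(\chi_A^{(r)})-\gamma_r\circ\chi_A,\ \psi\bigr\rangle.\]
Theorem \ref{thm:denom} applies to both $F$ and $F^r$, so $Mb_\psi\in\Zb$. By
Lemma \ref{lem:cong}, we have $b_\psi\in r\Oo$. Hence $Mb_\psi/r$ is an
algebraic integer.

All Galois conjugates of $\chi_A$ and of $\chi_A^{(r)}$ have norm $1$. The map
$\Gl_r$ commutes with Galois automorphisms and does not increase norms. So every
conjugate of $b_\psi$ has absolute value at most $2$. Every conjugate of the
algebraic integer $Mb_\psi/r$ then has absolute value less than $1$, and
therefore $b_\psi=0$.

If $r\equiv1\pmod e$, then $r\nmid|G|$ and $\gamma_r$ is the identity of
$\Q(\mu_e)$. This gives Geck's conjecture.
\end{proof}

As a consequence, the Glauberman correspondence can be read off from the
character sheaves. The first claim below settles the point raised in
\cite[Rem.~2.10]{Ge26}.

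\begin{cor}
Let $r>D$ be a prime not dividing $|G|$, and normalise the $F$-stable character
sheaves $A$ as in Theorem A. The functions $\chi_A^{(r)}$ form a basis of the
span of the $F$-stable irreducible characters of $\G^{F^r}$. If
$\rho=\sum_Ac_A\chi_A^{(r)}$ is such a character, then
\[\rho^*=\varepsilon_\rho\sum_Ac_A\,(\gamma_r\circ\chi_A).\]
\end{cor}

\begin{proof}
The map $\Gl_r$ is an isometry on this span and vanishes on its orthogonal
complement among the $F$-invariant class functions. Both $\chi_A^{(r)}$ and its
image have norm $1$, so $\chi_A^{(r)}$ lies in the span. The images
$\gamma_r\circ\chi_A$ form a basis of the class functions on $G$. Both claims
follow.
\end{proof}

\begin{rmk}
Some lower bound on $r$ is needed in Theorem A(2). Let $q=2$ and $\G=(\Sp_4)^7$,
with $F$ permuting the factors cyclically. Then $G\cong\Sp_4(2^7)$ has order
prime to $r=7$. Let $A$ be the external product of seven copies of the cuspidal
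character sheaf of $\Sp_4$. The function of one copy involves four unipotent
characters, with coefficients of absolute value $1/2$. So $\Gl_7(\chi_A^{(7)})$
has four coefficients of absolute value $2^{-7}$, and its norm is not $1$.
\end{rmk}

\begin{thebibliography}{Lu84b}

\bibitem[Bo]{Bo} C.~Bonnaf\'e, Quasi-isolated elements in reductive groups,
\emph{Comm. Algebra} 33 (2005), 2315--2337.

\bibitem[BDT]{BDT} O.~Brunat, O.~Dudas and J.~Taylor, Unitriangular shape of
decomposition matrices of unipotent blocks, \emph{Ann. of Math.} 192 (2020),
583--663.

\bibitem[Co]{Co} S.~Cotner, preprint (2026). Theorem 1.2 is quoted here from
\cite[\S3.1]{Ge26}.

\bibitem[Fu]{Fu} K.~Fujiwara, Independence of $\ell$ for intersection cohomology
(after Gabber), \emph{Adv. Stud. Pure Math.} 36 (2002), 145--151.

\bibitem[Ge03]{Ge03} M.~Geck, Character values, Schur indices and character
sheaves, \emph{Represent. Theory} 7 (2003), 19--55.

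\bibitem[Ge19]{Ge19} M.~Geck, On the values of unipotent characters in bad
characteristic, \emph{Rend. Semin. Mat. Univ. Padova} 141 (2019), 37--63.

\bibitem[Ge20]{Ge20} M.~Geck, Green functions and Glauberman
degree-divisibility, \emph{Ann. of Math.} 192 (2020), 229--249.

\bibitem[Ge26]{Ge26} M.~Geck, Character sheaves and Glauberman correspondence,
arXiv:2612.10910.

\bibitem[Gl]{Gl} G.~Glauberman, Correspondences of characters for relatively
prime operator groups, \emph{Canad. J. Math.} 20 (1968), 1465--1488.

\bibitem[HT]{HT} B.~Hartley and A.~Turull, On characters of coprime operator
groups and the Glauberman character correspondence, \emph{J. reine angew. Math.}
451 (1994), 175--219.

\bibitem[Ka]{Ka} N.~Kawanaka, Generalized Gelfand--Graev representations of
exceptional simple algebraic groups over a finite field I, \emph{Invent. Math.}
84 (1986), 575--616.

\bibitem[LS]{LS} M.~W.~Liebeck and G.~M.~Seitz, \emph{Unipotent and nilpotent
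classes in simple algebraic groups and Lie algebras}, Amer. Math. Soc., 2012.

\bibitem[Lu84a]{Lu84a} G.~Lusztig, \emph{Characters of reductive groups over a
finite field}, Princeton Univ. Press, 1984.

\bibitem[Lu84b]{Lu84b} G.~Lusztig, Intersection cohomology complexes on a
reductive group, \emph{Invent. Math.} 75 (1984), 205--272.

\bibitem[Lu85]{Lu85} G.~Lusztig, Character sheaves I--V, \emph{Adv. Math.} 56,
57 (1985), 59, 61 (1986).

\bibitem[Lu90]{Lu90} G.~Lusztig, Green functions and character sheaves,
\emph{Ann. of Math.} 131 (1990), 355--408.

\bibitem[Lu92]{Lu92} G.~Lusztig, A unipotent support for irreducible
representations, \emph{Adv. Math.} 94 (1992), 139--179.

\bibitem[Lu95]{Lu95} G.~Lusztig, Classification of unipotent representations of
simple $p$-adic groups, \emph{Int. Math. Res. Not.} (1995), 517--589.

\bibitem[Lu12]{Lu12} G.~Lusztig, On the cleanness of cuspidal character sheaves,
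\emph{Mosc. Math. J.} 12 (2012), 621--631.

\bibitem[MS]{MS} J.~G.~M.~Mars and T.~A.~Springer, Character sheaves,
\emph{Ast\'erisque} 173--174 (1989), 111--198.

\bibitem[Ro]{Ro} M.~Roth, Unitriangularity of decomposition matrices of the
unipotent $\ell$-blocks for simple adjoint exceptional groups, arXiv preprint
(2024).

\bibitem[Sh]{Sh} T.~Shoji, Character sheaves and almost characters of reductive
groups I, II, \emph{Adv. Math.} 111 (1995), 244--313, 314--354.

\bibitem[Ta]{Ta} J.~Taylor, Generalized Gelfand--Graev representations in small
characteristics, \emph{Nagoya Math. J.} 224 (2016), 93--167.

\end{thebibliography}

\end{document}
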